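\documentclass{amsart}
\usepackage{amssymb,mathrsfs,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{Quaternion-K\"ahler manifolds near arbitrary fixed point sets of $S^1$-symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify germs of quaternion-K\"ahler metrics along a fixed component $S$ of a rotating circle action, for all dimensions of $S$, all weights and all values of the scalar curvature, including zero. The invariants are a K\"ahler metric on $S$, two Hermitian holomorphic bundles, a solution of an explicit Maurer--Cartan equation and a free real-analytic potential. When $S$ has maximal dimension, this reduces to the theorems of Feix, Kaledin and Bor\'owka. The result follows from a classification, with no symmetry assumed, of neighbourhoods of totally geodesic totally complex submanifolds. We also give a convergent normal form at a point, which classifies circle actions locally near every fixed point, rotating or not.
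\end{abstract}
\maketitle

\section{Introduction}

A real-analytic K\"ahler manifold $S$ of complex dimension $n$ determines a germ of a hyperk\"ahler $4n$-manifold with a rotating circle action fixing $S$, and the germ is locally unique. This is due to B.~Feix \cite{Feix} and D.~Kaledin \cite{Kal}. A.~Bor\'owka and D.~Calderbank \cite{BC} extended Feix's construction to quaternionic manifolds. Bor\'owka \cite{Bor} then showed that in the quaternion-K\"ahler case the germ is determined by the K\"ahler metric and a unitary line bundle with curvature proportional to the K\"ahler form.

In these results $S$ has the largest possible dimension. The circle then has a single weight on the normal bundle, and each half of the twistor space is an open subset of a vector bundle. M.~Mayrand's extension \cite{May} of the Feix--Kaledin theorem needs no symmetry, but still concerns Lagrangian submanifolds. Smaller fixed components are studied in \cite{Bat,Has}, but we know of no classification of the metrics around them. Compact manifolds of positive scalar curvature are covered by the recent preprints \cite{OAI,HLW} on the LeBrun--Salamon conjecture, which we do not use.

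Here we remove the assumption on the dimension. Theorem \ref{circle} classifies equivariant germs along an arbitrary rotating fixed component $S$, compact or not. Three new objects appear beside those of \cite{Bor}: a graded holomorphic symplectic bundle $V$, a $(0,1)$-form $\beta$ satisfying a Maurer--Cartan equation, and a potential $\Phi$ which satisfies no differential equation. Every choice of the bundles and weights is realized. The realization is unique exactly in the maximal case, and otherwise there is an infinite-dimensional family. In fact the circle plays no part in the proof: Theorem \ref{main} classifies all germs along totally geodesic totally complex submanifolds.

At a non-rotating (triholomorphic) fixed point, Theorem \ref{point} still gives a complete local classification. We do not classify germs along a whole triholomorphic component of positive dimension. Proposition \ref{obstr} shows that the existence statement is false there, already for hyperk\"ahler metrics.

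Several ideas are borrowed. Describing a metric by a twistor patching function goes back to Penrose \cite{Pen}, and nonlinear Riemann--Hilbert problems were used in this setting in \cite{BP}. Unconstrained prepotentials and their gauge freedom are treated by Galperin, Ivanov and Ogievetsky \cite{GIO}. Devchand and Spiro \cite{DS} prove that hyperk\"ahler germs correspond to equivalence classes of prepotentials. Theorem \ref{point} is a version of these parametrizations with a unique convergent representative. The flat connections along $S$ are of the type introduced by Fedosov \cite{Fed} and Kapranov \cite{Kap} (see also \cite{CLL}), and Kaledin's proof uses a related recursion.

Section \ref{pre} fixes notation and defines the classifying data. Section \ref{nf} gives the normal form at a point. In Section \ref{nec} we extract the data from a metric, and in Section \ref{con} we recover a metric locally from the data. Section \ref{glue} contains the classification theorems and Section \ref{ex} the examples.

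\section{Preliminaries}\label{pre}

A quaternion-K\"ahler manifold $(M,g,Q)$ of dimension $4n$ has \emph{parameter}
\[\nu=\mathrm{Scal}/\bigl(16n(n+2)\bigr).\]
We allow $\nu=0$, when $M$ is locally hyperk\"ahler. For $n=1$ we require $g$ to be Einstein with Weyl curvature vanishing on $Q$. Such manifolds are real-analytic. Isomorphisms and group actions preserve $g$ and $Q$. A family of holomorphic germs is \emph{analytic} if it extends holomorphically to a local complexification of the parameter space.

\subsection{The flat model}
Let $W=E\oplus H=\C^{2n}\oplus\C^2$, with points $v=(x,\la)$ and the standard quaternionic structure $j$. Put $f^\dagger=\overline{f\circ j}$. We choose unitary coordinates and a constant Poisson bivector $\Pi$ such that
\[x_{2i-1}^\dagger=-x_{2i},\quad \la_0^\dagger=-\la_1,\quad \{x_{2i-1},x_{2i}\}=1,\quad\{\la_0,\la_1\}=\nu,\]
the remaining brackets being zero. The operation $\dagger$ preserves the bracket. We write $X_f=\{f,\cdot\}$ and also regard vector fields as maps to $W$. A map is \emph{admissible} if it is Poisson, commutes with $\C^\times$ and, when $\nu=0$, preserves $\la$.

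Set $\Delta_+=\{x=0,\ |\la_1|\le|\la_0|\ne0\}$, $\Delta_-=j\Delta_+$ and $\Delta=\Delta_+\cap\Delta_-$. A homogeneous holomorphic germ along $\Delta$ is a Laurent series in the monomials
\[x^c\la_0^a\la_1^b.\]
The letters $a,b$ always denote these exponents. We say that a germ ``has $b<0$'' if all its monomials do, and similarly for other inequalities. A germ extends to $\Delta_+$ if and only if it has $b\ge0$, and to $\Delta_-$ if and only if it has $a\ge 0$.

Let $\cA$ be the space of germs along $\Delta$ which are homogeneous of degree $2$ and $O(x^3)$. Define subspaces
\[\cA_+:\ b\ge0,\qquad \cA_-:\ a\ge0,\qquad\cA_0:\ a<0\text{ and }b<0.\]
Elements of $\cA_0$ are $O(x^4)$. A \emph{potential} is an element $K\in\cA_0$ with $K^\dagger=-K$.

An infinitesimally admissible vector field $Y=O(x^2)$ equals $X_K$ for a unique $K\in\cA$. This follows from Euler's formula if $\nu\ne0$, and from the Poincar\'e lemma on $E$ if $\nu=0$. In both cases $K$ is recovered by integrating the $x$-components of $Y$ from $x=0$.

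\subsection{Twistor theory}
Locally on $M$ there are bundles $\cE,\cH$ with fibres $E,H$, structure groups $Sp(n),Sp(1)$ and Levi-Civita connection $\nabla$. The tangent bundle consists of the maps $\xi:\cH\to\cE$ commuting with $j$, and $|\xi\la|=|\xi||\la|$. These bundles are defined up to a common sign, so even functions on $\cE\oplus\cH$ make sense globally. A \emph{frame} at $o\in M$ is a pair of frames of $\cE_o$ and $\cH_o$.

The \emph{twistor cone} is $C=\cH\setminus0$. At $\la\in\cH_o$ we identify $T_\la C$ with $\cE_o\oplus\cH_o$, sending the horizontal lift of $\xi$ to $\xi\la$. This gives $C$ an almost complex structure and a bivector $\Pi$. We use the twistor correspondence in the following form. For $\nu\ne0$ see \cite{Sal,Sw} and \cite[Theorem 1.3]{LeB}, for $\nu=0$ see \cite[\S3(F)]{HKLR}, and for $n=1$ see \cite{Pen,Ward}.
\begin{itemize}
\item[(T1)] $C$ is a holomorphic Poisson manifold and $C/\C^\times$ is the twistor space. The map $j$ is antiholomorphic and compatible with $\Pi$. The identification above is holomorphic along each fibre. If $\nu=0$, the components of $\la$ in a parallel frame are holomorphic, and we count them as part of the structure.
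\item[(T2)] Glue small neighbourhoods of $\Delta_+$ and $\Delta_-$ by an admissible map $\phi=\id+O(x^2)$ with $j\phi j^{-1}=\phi^{-1}$. Near $x=0$ the result is the twistor cone of a quaternion-K\"ahler germ with parameter $\nu$. The points of this germ are the real twistor lines near $x=0$.
\item[(T3)] Isomorphisms of twistor cones near fibres are exactly the lifts to $\cH$ of isomorphisms of quaternion-K\"ahler germs.
\end{itemize}
In (T2), the line $x=0$ has normal bundle $E\otimes\mathcal O(1)$. For $\nu\neq0$, the contact form is the contraction of $\Pi^{-1}$ with the Euler field, and it is transverse to this line. The signature and the parameter can be read off along $x=0$, where $\Pi$ and $j$ are those of the model.

\subsection{Totally complex submanifolds and the classifying data}\label{data}
A connected submanifold $S\subset M$, together with a section $I$ of $Q|_S$ with $I^2=-1$, is \emph{totally complex} if $I(TS)=TS$ and $J(TS)\perp TS$ for all $J\in Q$ anticommuting with $I$. This is called metrically totally complex in \cite{Bor}. A fixed point of a circle action is \emph{rotating} if the circle acts non-trivially on the fibre of $Q$ there.

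A rotating fixed component is totally geodesic and totally complex. Indeed, the axis $I$ of the rotation commutes with the action, while each $J$ maps invariant vectors to vectors of non-zero weight.

Let $S$ be totally geodesic and totally complex, of real dimension $2k$. If $k>0$, then $\R I$ is the stabilizer of $TS$ in $Q$. Hence $I$ is parallel and $S$ is a real-analytic K\"ahler manifold. Write $T=(TS,I)$, and let $\ell\subset\cH|_S$ be the line on which $(I\xi)\la=i\,\xi\la$. Evaluation embeds $T\otimes\ell$ in $\cE$, orthogonally to its image under $j$. We obtain parallel splittings
\begin{equation}\label{split}
\cH=\ell\oplus\ell^*,\qquad \cE=(T\otimes\ell)\oplus(T\otimes\ell)^*\oplus N .
\end{equation}
The bundles $L=\ell^{-2}$ and $V=N\otimes\ell^*$ are globally defined, and
\[TM|_S=T\oplus(T^*\otimes L)\oplus V.\]

Let $e_i$ be a unitary frame of $T$ with dual frame $e^i$, so that the K\"ahler form is $\omega=\frac{\sqrt{-1}}2\sum e^i\wedge\bar e^i$. We use coordinates $\la_0,\la_1,z_i,w_i,u$ on the five summands in \eqref{split}, with $z_i^\dagger=-w_i$ and $\{z_i,w_i\}=1$. Write $\nabla=\nabla'+\nabla''$ for the decomposition into types. Let $R_\cE$ be the curvature of $\cE$, viewed as a $2$-form with values in quadratic functions, so that $\nabla^2=\{R_\cE,\cdot\}$ on functions of $x$. Define $R_N$ in the same way.

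\begin{defn}\label{def}
\emph{Linear data} with parameter $\nu$ consist of the following real-analytic objects:
\begin{itemize}
\item a connected K\"ahler manifold $S$ of complex dimension $k\le n$;
\item a Hermitian holomorphic line bundle $L$ with curvature $\sqrt{-1}F_L=4\nu\omega$;
\item a Hermitian holomorphic bundle $V$ of rank $2(n-k)$, with a holomorphic form $\Lambda^2V\to L$ inducing a unitary isomorphism $V\cong V^*\otimes L$.
\end{itemize}
They define $\cE,\cH$ by \eqref{split}, with the Chern connections. \emph{Full data} consist of linear data together with:
\begin{itemize}
\item an analytic family $\Phi$ of potentials on $S$, depending only on $(u,\la)$;
\item an analytic $(0,1)$-form $\beta$ on $S$ with values in $\cA$, depending only on $(w,u,\la_0)$, such that
\end{itemize}
\begin{gather}
\sum_i\bar e^i\wedge\pd_{w_i}\beta=0,\label{M1}\\
\nabla''\beta+\tfrac12\{\beta,\beta\}+\la_0^{-1}\sum_i\bigl(\nabla_{e_i}\beta+\iota_{e_i}R_N\bigr)\wedge\pd_{w_i}\beta=0.\label{M2}
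\end{gather}
An isomorphism of data is a holomorphic isometry of $S$, lifted to holomorphic unitary maps of $L$ and $V$ which preserve all the structure.
\end{defn}

For forms, the bracket is combined with the wedge product. To describe $\beta$ and $\Phi$ without $\ell$, put $y=u/\la_0\in V$, $\eta=w/\la_0\in T^*\otimes L$ and $\zeta=\la_1/\la_0\in L$. Then $\beta$ is a $(0,1)$-form with values in germs of fibrewise holomorphic maps $(T^*\otimes L)\oplus V\to L$ vanishing to order three. Similarly,
\begin{equation}\label{Phi}
\Phi=\la_0^2\sum_{p,q\ge2}\Phi_{p,q}(y)\,\zeta^{1-p},\qquad\Phi_{p,q}\in\Gamma(\mathrm{Sym}^{p+q}V^*\otimes L^p).
\end{equation}
The only conditions on the $\Phi_{p,q}$ are convergence and reality. The latter expresses $\Phi_{q,p}$ through the conjugate of $\Phi_{p,q}$.

\section{A normal form near a point}\label{nf}

Let $\cD$ be the group of germs along $\Delta$ of maps $\id+f$, with $f$ homogeneous of degree one and $f=O(x^2)$. Imposing a condition on every component of $f$, we define
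\[\cD_+:\ b\ge0,\qquad\cD_-:\ a\ge0,\qquad\cD':\ b<0,\qquad\cD'':\ a<0,\]
and $\cD_0=\cD'\cap\cD''$. Substituting an element of $\cD'$ into a monomial adds only monomials with smaller $b$. Substituting an element of $\cD_+$ preserves the condition $b\ge0$. The same holds with $a$ in place of $b$. Inverses can be computed by iterated substitution, so all five sets are subgroups. Since $a+b+|c|=1$ and $|c|\geq2$, we have $\cD_-\subset\cD'$.

\begin{lemma}\label{fact}
For each $\phi\in\cD$ there are unique $g_\pm\in\cD_\pm$ with $g_-^{-1}\phi g_+\in\cD_0$. They depend analytically on parameters, and they are admissible if $\phi$ is.
\end{lemma}
\begin{proof}
Write $\phi=\id+f$ and let $\pi$ be the projection onto the monomials with $b\ge0$. The condition $\phi\circ(\id+g)\in\cD'$, for $\id+g\in\cD_+$, reads
\[g=-\pi\bigl(f\circ(\id+g)\bigr).\]
Use the submultiplicative norm $\|g\|=\sum|g_{cab}|\,r^{|c|}\varrho^{|a|+|b|}$, for which $\pi$ has norm one. Fix $\varrho>1$ so close to $1$ that $f$ and its first derivatives have finite norm for the radii $(r_0,\varrho^2)$, with some $r_0>0$. If $r$ is small and $\|g\|\le r$, the substituted coordinates satisfy $\|x_i+g_i\|\le2r$ and $\|(\la_i+g_i)^{\pm1}\|\le\varrho^2$. As $f=O(x^2)$, the right-hand side has norm $O(r^2)$ and Lipschitz constant $O(r)$ on this ball. The contraction principle gives a solution $g=O(x^2)$, holomorphic in any parameters. Thus $h=\phi g_+\in\cD'$ for some $g_+\in\cD_+$, and $g_+$ is unique because $\cD_+\cap\cD'=\{\id\}$.

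If $\phi$ is Poisson, then $g_+^*\Pi-\Pi=h^*\Pi-\Pi$. The coefficients on the left have $b\ge0$ and those on the right have $b<0$, so both sides vanish. Likewise, if $\phi$ preserves $\la$ then $\la\circ g_+-\la=\la\circ h-\la=0$.

Now apply the same argument to $h^{-1}$, exchanging $a$ and $b$. It gives a unique $g_-\in\cD_-$ with $h^{-1}g_-\in\cD''$. This element also lies in $\cD'$, hence in $\cD_0$. Finally, any solution has $\phi g_+\in\cD_-\cD_0\subset\cD'$, which proves uniqueness.
\end{proof}

We parametrize admissible maps by Poincar\'e's midpoint generating function. For $K\in\cA$ put
\[P_K=\id-\tfrac12X_K,\qquad\phi_K=P_{-K}\circ P_K^{-1}.\]

\begin{lemma}\label{gen}
The map $K\mapsto\phi_K$ is a bijection from $\cA$ onto the admissible elements of $\cD$. We have $\phi_K\in\cD_0$ if and only if $K\in\cA_0$. Moreover $\phi_K^{-1}=\phi_{-K}$ and $j\phi_Kj^{-1}=\phi_{K^\dagger}$.
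\end{lemma}
\begin{proof}
For $\phi\in\cD$, the inverse of $\frac12(\id+\phi)$ has the form $\id-\frac12Y$, and then $\phi\circ(\id-\frac12Y)=\id+\frac12Y$. Since $\cD_0$ is a group, $\phi\in\cD_0$ if and only if $Y$ has $a,b<0$. With $A=\frac12DY$, the derivative of $\phi$ at $v-\frac12Y(v)$ is $(1-A)^{-1}(1+A)$. It preserves $\Pi$ if and only if $A\Pi+\Pi A^t=0$. Also $\phi$ preserves $\la$ if and only if $Y\la=0$. So $\phi$ is admissible if and only if $Y=X_K$ with $K\in\cA$. Differentiation, and integration in $x$, preserve the condition $a,b<0$. The last two identities follow from the definition.
\end{proof}

Fix a frame at $o\in M$. A \emph{chart} is a germ along $\Delta_\pm$ of an admissible map $\psi^\pm:W\to C$ whose $1$-jet along $x=0$ is the identification given by the frame. Two charts on the same side differ by an admissible element of $\cD_\pm$.

\begin{lemma}\label{charts}
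Each frame has a unique pair of charts with $(\psi^-)^{-1}\psi^+\in\cD_0$. They depend analytically on the frame and its base point. They satisfy $\psi^-=j\psi^+j^{-1}$, and $(\psi^-)^{-1}\psi^+=\phi_K$ for a potential $K$.
\end{lemma}
\begin{proof}
An open disc in the twistor line which contains the closed hemisphere has a Stein neighbourhood in $C/\C^\times$ \cite{Siu}. By Cartan's Theorem B, there are functions $(x,\la)$ near $\Delta_+$, homogeneous of degree one, with the prescribed $1$-jets. For $\nu=0$ we keep the given functions $\la$. In these coordinates the Poisson structure agrees with $\Pi$ along $x=0$. Apply Moser's argument with the homotopy $(x,\la)\mapsto(tx,\la)$, to the symplectic form if $\nu\ne0$ and to the level sets of $\la$ if $\nu=0$. The Moser vector field is homogeneous and $O(x^2)$, so we obtain a chart $\psi^+$. The same construction gives $\psi^-$.

For a nearby frame, express the required $1$-jet in the chart just constructed and take the map, affine in $x$, which has this $1$-jet. It is analytic in the frame. Moser's argument with parameters then gives an analytic family of charts.

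Lemma \ref{fact} now gives existence, uniqueness and analyticity of the required pair. The pair $(j\psi^-j^{-1},j\psi^+j^{-1})$ has the same property, so it equals $(\psi^+,\psi^-)$. Hence $j\phi_Kj^{-1}=\phi_K^{-1}$, that is, $K^\dagger=-K$.
\end{proof}

We call these the \emph{normal charts}, and $K$ the potential of the frame. Let $U(1)\subset Sp(1)$ be the diagonal subgroup.

\begin{thm}\label{point}
For every $n\ge1$ and $\nu\in\R$, the potential gives an $Sp(n)\times U(1)$-equivariant bijection between isomorphism classes of framed quaternion-K\"ahler germs with parameter $\nu$ and potentials $K$. In particular, a subgroup $G\subset Sp(n)U(1)$ acts on the germ, with the given action on $T_oM$, if and only if $K$ is $G$-invariant.
\end{thm}
\begin{proof}
The cone near the fibre over $o$ is obtained by gluing with $\phi_K$, so the map is injective by (T3). It is surjective by (T2) and Lemma \ref{gen}, since the two pieces being glued are normal charts. Equivariance holds because $Sp(n)\times U(1)$ normalizes $\cD_\pm$ and $\cD_0$. The last statement follows because an isometry is determined by its differential at $o$.
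\end{proof}

Every torus in $Sp(n)Sp(1)$ is conjugate into $Sp(n)U(1)$. So the theorem describes all circle and torus actions near any fixed point.

\section{The necessary conditions along a submanifold}\label{nec}

As the frame varies, the normal charts define flat connections $D^\pm$ on germs of functions along $\Delta_\pm$. They are characterized by $D^\pm(f\circ\psi^\pm)=0$ for all local holomorphic functions $f$ on $C$. Let $\theta$ be the solder form of $M$, with values in $\mathrm{Hom}(\cH,\cE)$. Let $\sigma$ be the $1$-form, with values in functions bilinear in $x$ and $\la$, such that $\{\sigma,x\}=-\theta\la$. As $\nabla$ is torsion-free, $\nabla\sigma=0$.

\begin{lemma}\label{conn}
On the frame bundle, $D^\pm=\nabla+\{\sigma+\alpha^\pm,\cdot\}$, where $\alpha^\pm$ is a $1$-form with values in $\cA_\pm$ and $\alpha^-=(\alpha^+)^\dagger$.
\end{lemma}
\begin{proof}
We have $D^\pm=d-\Xi^\pm$, where $\Xi^\pm=(D\psi^\pm)^{-1}d\psi^\pm$ is a $1$-form with values in homogeneous Poisson vector fields. Since $\phi_K=\id+O(x^3)$, we get $\Xi^+-\Xi^-=O(x^2)$. The terms of order $0$ and $1$ in $x$ are therefore holomorphic on $H\setminus0$, with coefficients homogeneous of degrees $1$ and $0$. So they form a linear Poisson vector field $\kappa$, which commutes with $j$.

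By the definition of a chart, $\kappa(0,\la)=(\theta\la,\Gamma_H\la)$, where $\Gamma_H$ is the connection form of $\cH$. The Poisson condition determines the block $E\to H$ from $\theta$. Hence the off-diagonal part of $\kappa$ is $-X_\sigma$. The block $\Gamma_E:E\to E$ takes values in $\mathfrak{sp}(n)$. Evaluating $(D^+)^2x=0$ at $x=0$ gives
\[d\theta+\Gamma_E\wedge\theta+\theta\wedge\Gamma_H=0,\]
so $\Gamma_E$ is the Levi-Civita connection form of $\cE$. The remainder $\Xi^\pm-\kappa$ is $O(x^2)$ and infinitesimally admissible, hence equal to $-X_{\alpha^\pm}$. Reality follows from $\psi^-=j\psi^+j^{-1}$.
\end{proof}

Now let $S$ be totally geodesic and totally complex, and use frames adapted to \eqref{split}. By equivariance, $K$ and $\alpha^\pm$ are globally defined on $S$. Along $S$ we have $\sigma=\sum(\la_0w_i\,e^i-\la_1z_i\,\bar e^i)$. Therefore
\begin{align}
\{\sigma,\cdot\}&=\sum e^i(-\la_0\pd_{z_i}+\nu w_i\pd_{\la_1})+\sum\bar e^i(-\la_1\pd_{w_i}+\nu z_i\pd_{\la_0}),\label{sig}\\
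\tfrac12\{\sigma,\sigma\}&=\la_0\la_1\sum e^i\wedge\bar e^i-\nu\sum w_iz_l\,e^i\wedge\bar e^l.\label{sigsig}
\end{align}
These formulas, and the next lemma, also make sense for abstract linear data.

\begin{lemma}\label{HJlemma}
Let $D^\pm=\nabla+\{\sigma+\alpha^\pm,\cdot\}$ over $S$, with $\alpha^\pm$ valued in $\cA_\pm$, and let $K$ be a family of elements of $\cA$. Then $\phi_K$ maps $D^+$-horizontal curves to $D^-$-horizontal curves if and only if
\begin{equation}\label{HJ}
\nabla K+\{\sigma,K\}+\alpha^+\circ P_K-\alpha^-\circ P_{-K}=0.
\end{equation}
\end{lemma}
\begin{proof}
Choose a local frame, with the frame of $\cH$ parallel if $\nu=0$. Then $\nabla=d+X_\gamma$ with $\gamma$ quadratic. Put $h^\pm=\gamma+\sigma+\alpha^\pm$. Horizontal curves satisfy $\dot v=X_{h^\pm}(v)$, so the condition is
\[d\phi_K+D\phi_K\,X_{h^+}=X_{h^-}\circ\phi_K.\]
Put $A=\frac12DX_K$. Differentiating $\phi_K\circ P_K=P_{-K}$ along $S$ gives $(d\phi_K)\circ P_K=(1-A)^{-1}X_{dK}$. The condition thus becomes
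\[X_{dK}+(1+A)\,X_{h^+}\circ P_K-(1-A)\,X_{h^-}\circ P_{-K}=0.\]
Since $A\Pi+\Pi A^t=0$, the left-hand side is the Hamiltonian vector field of
\begin{equation}\label{HJ2}
dK+h^+\circ P_K-h^-\circ P_{-K}.
\end{equation}
This expression vanishes on $x=0$, so it is zero if and only if its Hamiltonian vector field is zero. For quadratic $f$ we have $f\circ P_K-f\circ P_{-K}=\{f,K\}$. Hence \eqref{HJ2} is the left-hand side of \eqref{HJ}.
\end{proof}

\begin{thm}\label{necessary}
Let $S$ be a totally geodesic totally complex submanifold of a quaternion-K\"ahler manifold. Then $\alpha=\alpha^+$ is a $(0,1)$-form on $S$ independent of $\la_1$, and
\[S,\quad L,\quad V,\quad\beta=\alpha|_{z=0},\quad\Phi=K|_{z=w=0}\]
are full data in the sense of Definition \ref{def}.
\end{thm}
\begin{proof}
Equation \eqref{HJ} holds because $\phi_K=(\psi^-)^{-1}\psi^+$. Elements of $\cA_-$ have $b<0$, and $P_{\pm K}\in\cD_0$. So \eqref{HJ} and \eqref{sig} give
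\[\alpha\circ P_K=\la_1\sum\bar e^i\pd_{w_i}K+(\text{terms with }b<0).\]
The right-hand side has $b\le0$, and composing it with $P_K^{-1}$ adds only terms with $b<0$. But $\alpha$ has $b\ge0$. Hence $\alpha$ is the part of $\la_1\sum\bar e^i\pd_{w_i}K$ with $b=0$, which proves the first claim.

Evaluate $(D^+)^2\la_0=0$ at $x=0$. By \eqref{sigsig} this gives $\nabla^2\la_0=\nu\la_0\sum e^i\wedge\bar e^i$, which is the condition $\sqrt{-1}F_L=4\nu\omega$. Equivalently, $\nabla^2=\{R,\cdot\}$ with $R=R_\cE-\la_0\la_1\sum e^i\wedge\bar e^i$. Then $(D^+)^2=\{F,\cdot\}$, where
\begin{equation}\label{F}
\begin{aligned}
F&=\rho+\nabla\alpha+\{\sigma,\alpha\}+\tfrac12\{\alpha,\alpha\},\\
\rho&=R+\tfrac12\{\sigma,\sigma\}=R_\cE-\nu\sum w_iz_l\,e^i\wedge\bar e^l.
\end{aligned}
\end{equation}
Since $F$ vanishes on $x=0$ and $D^+$ is flat, $F=0$.

The $(2,0)$-part of this equation says $R_\cE^{2,0}=0$. By reality $R_\cE$ has type $(1,1)$. So $V$ is holomorphic with Chern connection $\nabla$, and we have linear data. The $(1,1)$-part is
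\begin{equation}\label{11}
\la_0\pd_{z_i}\alpha=\nabla_{e_i}\alpha+\iota_{e_i}\rho.
\end{equation}
The $(0,2)$-part is
\begin{equation}\label{02}
-\la_1\sum\bar e^i\wedge\pd_{w_i}\alpha+\nabla''\alpha+\nu\sum z_i\,\bar e^i\wedge\pd_{\la_0}\alpha+\tfrac12\{\alpha,\alpha\}=0.
\end{equation}
On $z=0$ we have $\rho=R_N$ and
\[\tfrac12\{\alpha,\alpha\}=\tfrac12\{\beta,\beta\}+\sum\pd_{z_i}\alpha\wedge\pd_{w_i}\beta.\]
Substitute \eqref{11} here and separate the powers of $\la_1$. We find that, given \eqref{11}, the restriction of \eqref{02} to $z=0$ is equivalent to \eqref{M1} and \eqref{M2}.
\end{proof}

\section{Construction of the metric}\label{con}

We now start from full data. Define $\sigma$, $R$ and $\rho$ by the formulas of Section \ref{nec}. The conditions on the linear data give $\nabla^2=\{R,\cdot\}$, $\nabla R=0$ and $\nabla\sigma=0$, and $R$ has type $(1,1)$.

\subsection{The flat connections}
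\begin{lemma}\label{alpha}
There is a unique analytic $(0,1)$-form $\alpha$ with values in $\cA_+$, independent of $\la_1$, such that $\alpha|_{z=0}=\beta$ and the form $F$ of \eqref{F} vanishes.
\end{lemma}
\begin{proof}
Put $\sigma'=\la_0\sum w_ie^i$ and $D'=\nabla'+\{\sigma',\cdot\}$. Then $(D')^2=0$, because $R^{2,0}=0$, $\nabla\sigma=0$ and $\{\sigma',\sigma'\}=0$. Over a complexification of $S$, the operator $D'$ is differentiation along a holomorphic foliation of $\cE\oplus\cH$ with $k$-dimensional leaves. By \eqref{sig}, the leaves are transverse to $\{z=0\}$ where $\la_0\ne0$. We treat the $(0,q)$-part of a form componentwise, using holomorphic coordinates on $S$.

The $(2,1)$-part of the Bianchi identity $\nabla\rho+\{\sigma,\rho\}=0$ is $D'\rho=0$. Integration along the leaves therefore gives a unique germ $\alpha$ with
\[D'\alpha=-\rho,\qquad\alpha|_{z=0}=\beta.\]
This equation determines the Taylor coefficients of $\alpha$ in $z$ recursively. The recursion shows that $\alpha$ is homogeneous of degree two, is $O(x^3)$ and does not depend on $\la_1$. The equation is thus \eqref{11}, and $F$ has type $(0,2)$.

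By the last step of the proof of Theorem \ref{necessary}, $F$ vanishes on $z=0$. The $(1,2)$-part of the Bianchi identity $\nabla F+\{\sigma+\alpha,F\}=0$ is $D'F=0$. So $F$ is constant along the leaves, and $F=0$.
\end{proof}

Put $\alpha^+=\alpha$ and $\alpha^-=\alpha^\dagger$. The connections $D^\pm=\nabla+\{\sigma+\alpha^\pm,\cdot\}$ are flat, and $j$ exchanges them.

\subsection{The patching function}
\begin{lemma}\label{K}
There is a unique analytic family of potentials $K$ on $S$ which satisfies \eqref{HJ} and $K|_{z=w=0}=\Phi$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_{2k}$ be coordinates on a complexification of $S$, and write $h^\pm=\sum h^\pm_\mu dt_\mu$ as in Lemma \ref{HJlemma}. Let $(\tau,\xi)$ be the momenta dual to $(t,v)$. By \eqref{HJ2}, our equation says that the graph of the full differential of $K$ lies in the common zero set of
\[G_\mu=\tau_\mu+h_\mu^+\bigl(t,v-\tfrac12\xi\Pi\bigr)-h_\mu^-\bigl(t,v+\tfrac12\xi\Pi\bigr).\]
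Use the canonical bracket with $\{\xi_A,v^B\}=\delta_A^B$ and $\{\tau_\mu,t_{\mu'}\}=\delta_{\mu\mu'}$. The components of $v-\frac12\xi\Pi$ have brackets $\Pi$, those of $v+\frac12\xi\Pi$ have brackets $-\Pi$, and the two sets commute. So $\{G_\mu,G_{\mu'}\}$ is the difference of the components of $dh^\pm+\frac12\{h^\pm,h^\pm\}$, evaluated at these two points. If $\nu\ne0$, both forms vanish. If $\nu=0$, both equal $\la_0\la_1\sum e^i\wedge\bar e^i$, and the two points have the same $\la$. Hence the $G_\mu$ commute.

They vanish on the set $x=\tau=\xi=0$. There, the matrix of their derivatives in the momenta dual to $(z,w)$ is $-(\la_0e^i(\pd_{t_\mu}),\la_1\bar e^i(\pd_{t_\mu}))$. It is invertible along $\Delta$. By the implicit function theorem, $d\Phi$ lifts uniquely, near this set, to an isotropic submanifold of $\{G=0\}$ lying over $\{z=w=0\}$. The commuting Hamiltonian flows of the $G_\mu$ project transversally to $\{z=w=0\}$, so they sweep out a Lagrangian graph. This gives a unique holomorphic solution $K$ with the given initial values and with vanishing differential along $x=0$.

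By uniqueness, the local solutions patch and are homogeneous of degree two. Also $-K^\dagger$ solves the same problem, so $K^\dagger=-K$.

It remains to prove that $K$ has $a,b<0$. The components of \eqref{HJ} are
\begin{align*}
\la_1\pd_{w_i}K&=\nabla_{\bar e_i}K+\nu z_i\pd_{\la_0}K+\alpha(\bar e_i)\circ P_K,\\
\la_0\pd_{z_i}K&=\nabla_{e_i}K+\nu w_i\pd_{\la_1}K-\alpha^\dagger(e_i)\circ P_{-K}.
\end{align*}
Let $K_d$ be the part of degree $d$ in $x$, so that $K_0=K_1=0$. The terms of degree one in these equations, together with the initial condition, give $K_2=0$. Let $d\geq3$ and suppose that $K_2,\dots,K_{d-1}$ have $a,b<0$. As $\alpha=O(x^3)$, the terms of degree $d-1$ on the right involve no other part of $K$. Since $\alpha$ has $a<0$ and $b=0$, these terms have $a<0$, $b\le0$ in the first equation. In the second they have $a\le0$, $b<0$. Therefore $\pd_{w_i}K_d$ and $\pd_{z_i}K_d$ have $a,b<0$. The same holds for $K_d|_{z=w=0}$, which is part of $\Phi$. This completes the induction.
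\end{proof}

\begin{thm}\label{local}
Given full data and a point $o\in S$, some neighbourhood of $o$ embeds as a totally geodesic totally complex submanifold of a quaternion-K\"ahler manifold with parameter $\nu$, in such a way that the induced data are the given ones.
\end{thm}
\begin{proof}
Take $\alpha$ and $K$ from Lemmas \ref{alpha} and \ref{K}, and choose a local frame as in Lemma \ref{HJlemma}. Let $M$ be the germ with potential $K_o$ given by Theorem \ref{point}, with normal charts $\psi_o^\pm$. For $s$ near $o$, let $\tau_s^\pm$ be the parallel transport of $D^\pm$ from $s$ to $o$. It is an admissible map, defined near $\Delta_\pm$ and analytic in $s$. Put $\psi_s^\pm=\psi_o^\pm\tau_s^\pm$. Lemma \ref{HJlemma} and reality give
\[\psi_s^+=\psi_s^-\phi_{K_s},\qquad\psi_s^-=j\psi_s^+j^{-1}.\]

The restrictions of $\psi_s^\pm$ to $x=0$ therefore glue to a real twistor line, which is a point $f(s)\in M$. Their $1$-jets along $x=0$ glue as well. By homogeneity, the glued $1$-jet is a constant linear map $W\to\cE_{f(s)}\oplus\cH_{f(s)}$ taking $H$ to $\cH_{f(s)}$. It commutes with $j$ and is admissible. It takes $E$ to $\cE_{f(s)}$, because $E$ is the symplectic complement of $H$ if $\nu\ne0$ and the kernel of $d\la$ if $\nu=0$. So it is a frame, and $\psi_s^\pm$ are its normal charts.

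By construction, the connections defined by these charts are the given $D^\pm$. Compare with the pull-back of Lemma \ref{conn}. The terms of order at most one in $x$ show that the solder form and the Levi-Civita connection of $M$ pull back to the given ones. Hence $f$ is an isometric immersion, and $df(TS)$ is the parallel, totally complex subbundle $T$ determined by \eqref{split}. In particular $f$ is totally geodesic and induces the given $L$ and $V$. The higher terms show that $f$ induces $\alpha$. Its potential is $K$, so it induces $\beta$ and $\Phi$.
\end{proof}

\section{Gluing along the submanifold}\label{glue}

\begin{thm}\label{main}
Fix $n\ge1$ and $\nu\in\R$. All full data are induced by some germ of a quaternion-K\"ahler $4n$-manifold with parameter $\nu$ along a totally geodesic totally complex submanifold $(S,I)$. Every isomorphism between the data of two such germs is induced by a unique isomorphism of the germs.
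\end{thm}
\begin{proof}
Let $M$ and $M'$ have isomorphic data. The isomorphism gives a parallel isometry $B:TM|_S\to TM'|_{S'}$, which extends the differential of the isometry $S\to S'$. By the uniqueness in Lemmas \ref{alpha} and \ref{K}, it identifies the potentials at corresponding points. By Theorem \ref{point}, each $B_s$ is the differential of a local isomorphism $f_s$.

The submanifolds are totally geodesic, so $f_s$ agrees with the given isometry on $S$ near $s$. Its differential along $S$ is parallel, hence equal to $B$. Thus $f_s=\exp'\circ B\circ\exp^{-1}$, where $\exp$ and $\exp'$ are the normal exponential maps. This formula does not depend on $s$. It proves existence and uniqueness of the isomorphism of germs along $S$.

Given full data, take the local models of Theorem \ref{local} and transport them to the total space of $(T^*\otimes L)\oplus V$ by their normal exponential maps. By the first part, they agree as germs at common points of the zero section. The total space is paracompact, so they define a structure on a neighbourhood of the whole zero section.
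\end{proof}

\begin{defn}
A \emph{grading} of linear data is an integer $m>0$ together with a holomorphic orthogonal decomposition $V=\bigoplus_{r\in\mathbb Z\setminus\{0,m\}}V_r$, such that the symplectic form pairs $V_r$ with $V_{m-r}$. The circle acts with weight $0$ on $T$, weight $m$ on $L$ and weight $r$ on $V_r$.
\end{defn}

\begin{thm}\label{circle}
Fix $n\ge1$ and $\nu\in\R$. There is a natural bijection between
\begin{itemize}
\item[(i)] equivariant isomorphism classes of germs of quaternion-K\"ahler $4n$-manifolds with parameter $\nu$ along a rotating fixed component $S$ of a circle action, and
\item[(ii)] isomorphism classes of graded linear data $(S,L,V)$ together with an equivariant solution $\beta$ of \eqref{M1}--\eqref{M2} and an equivariant potential $\Phi$ of the form \eqref{Phi}.
\end{itemize}
The normal bundle of $S$ is $(T^*\otimes L)\oplus V$, with the weights of the grading.
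\end{thm}
\begin{proof}
By Section \ref{data}, $S$ is totally geodesic and totally complex, and the circle acts on the data, trivially on $S$. The action is rotating, so its weight $m$ on $L$ is non-zero. Exactly one choice of the sign of $I$ makes $m$ positive. The weight bundles of $V$ are parallel. Weight $0$ does not occur in $V$, because $S$ is a fixed component. By duality, weight $m$ does not occur either. So we obtain data as in (ii).

Conversely, such data carry a circle of automorphisms. By Theorem \ref{main}, these act on the corresponding germ, linearly in normal coordinates. The weights show that the action is rotating and has fixed set $S$. By the uniqueness in Theorem \ref{main}, an isomorphism of germs is equivariant exactly when the induced isomorphism of data is.
\end{proof}

\section{Examples and applications}\label{ex}

\begin{example}[Maximal dimension]
Let $k=n$. Then $V=0$ and $\Phi=0$. The bundles $T^*\otimes L$ and $L$ have the same weight, so an equivariant map between them is linear, and $\beta=0$. The germ is therefore determined by the K\"ahler metric and $L$. This recovers the classification of \cite{Bor} and, for $\nu=0$ and $L$ trivial, that of \cite{Feix,Kal}.
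\end{example}

\begin{cor}\label{exist}
All graded linear data are realized by a rotating fixed component, canonically. If $k<n$, they are realized by an infinite-dimensional family of inequivalent germs.
\end{cor}
\begin{proof}
Take $\beta=0$ and $\Phi=0$ for the canonical realization. If $V\ne0$, choose at a point non-zero linear forms $y_1$ on some $V_r$ and $y_2$ on $V_{m-r}$. Then $(y_1y_2)^p$ is an equivariant element of $\mathrm{Sym}^{2p}V^*\otimes L^p$. So for each $p\ge2$, the equivariant $\Phi_{p,p}$ satisfying the reality condition are the sections of a real-analytic bundle of positive rank. By the theorems of Cartan and Grauert, this bundle has non-zero analytic sections. Every finite sum of such sections is an allowed $\Phi$. On the other hand, the automorphism group of the linear data is finite-dimensional.
\end{proof}

For instance, one may take $V=U\oplus(U^*\otimes L)$, where $U$ is any real-analytic Hermitian holomorphic bundle, placed in any weight other than $0$ and $m$.

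\begin{example}[Positive weights]
Suppose that all weights of $V$ satisfy $0<r<m$. An equivariant monomial of degree at least three cannot contain $\eta$, so $\beta$ is a polynomial in $y$ alone. Equation \eqref{M1} is then automatic, and \eqref{M2} becomes
\[\bar\pd\beta+\tfrac12\{\beta,\beta\}=0.\]
If all weights exceed $m/3$, then $\beta=0$ and the metrics are parametrized freely by $\Phi$. If $m=3$, then $\beta$ is any analytic $\bar\pd$-closed $(0,1)$-form with values in $\mathrm{Sym}^3V_1^*\otimes L$. If $m=4$, then $\beta=\beta_3+\beta_4$, with values in $\mathrm{Sym}^2V_1^*\otimes V_2^*\otimes L$ and $\mathrm{Sym}^4V_1^*\otimes L$ respectively. The equations are $\bar\pd\beta_3=0$ and $\bar\pd\beta_4=-\frac12\{\beta_3,\beta_3\}$.
\end{example}

\begin{example}[Isolated fixed points in dimension four]
Let $n=1$ and $k=0$, with weights $r$ and $m-r$. For each $\nu$, the self-dual Einstein germs with this action correspond to the convergent series
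\[\Phi=\sum c_{st}\,u_1^su_2^t\,\la_0^{1-q}\la_1^{1-p},\qquad p=\frac{rs+(m-r)t}m,\quad q=s+t-p.\]
The sum is over the pairs $s,t\geq0$ for which $p$ and $q$ are integers $\ge2$, and the reality condition is $c_{ts}=(-1)^{s+q}\,\overline{c_{st}}$. Two series give equivariantly isomorphic germs exactly when they are related by the centralizer of the circle in $Sp(1)\times U(1)$.
\end{example}

\subsection*{Triholomorphic components}
Let $S$ be a $4$-dimensional fixed component of a triholomorphic circle action on a hyperk\"ahler $8$-manifold. Then $S$ is hyperk\"ahler, and its normal bundle is $\Lambda\otimes\C^2$ for a Hermitian line bundle $\Lambda$. The curvature of $\Lambda$ is anti-self-dual, being of type $(1,1)$ for all the complex structures. The analogue of Corollary \ref{exist} would say that every such pair $(S,\Lambda)$ occurs. This fails, for example for any non-flat anti-self-dual line bundle on a flat torus.

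\begin{prop}\label{obstr}
If $S$ is compact, then $\Lambda$ is flat.
\end{prop}
\begin{proof}
We use the argument of Duistermaat and Heckman \cite{DH}, and assume that the action is effective. On an invariant tubular neighbourhood of $S$ there is a hyperk\"ahler moment map $\mu$ vanishing on $S$. On each normal fibre, its leading term is the Hopf map $\C^2\to\R^3$. So for small $t\ne0$, the level set $\mu^{-1}(t)$ is a circle bundle over $S$, isomorphic to the unit circle bundle of $\Lambda$. Its quotient is hyperk\"ahler \cite{HKLR}.

The equivariant class of $\omega_i+\mu_i$ is pulled back from $[\omega_i|_S]$. Hence the K\"ahler classes of the quotient are $[\omega_i|_S]+t_ic$, where $c$ is a fixed non-zero multiple of $c_1(\Lambda)$. These classes are pairwise orthogonal, and $c\cdot[\omega_i|_S]=0$ by anti-self-duality. Thus $t_1t_2\,c^2=0$ for all small $t$, so $c^2=0$. For an anti-self-dual connection, $c^2$ is a non-zero multiple of $\int_S|F_\Lambda|^2$.
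\end{proof}

\begin{thebibliography}{99}
\bibitem{Bat} F. Battaglia, \emph{Circle actions and Morse theory on quaternion-K\"ahler manifolds}, J. London Math. Soc. 59 (1999).
\bibitem{Bor} A. Bor\'owka, \emph{Quaternion-K\"ahler manifolds near maximal fixed points sets of $S^1$-symmetries}, arXiv:1904.08474.
\bibitem{BC} A. Bor\'owka and D. Calderbank, \emph{Projective geometry and the quaternionic Feix--Kaledin construction}, arXiv:1512.07625.
\bibitem{BP} C. Boyer and J. Pleba\'nski, \emph{An infinite hierarchy of conservation laws and nonlinear superposition principles for self-dual Einstein spaces}, J. Math. Phys. 26 (1985).
\bibitem{CLL} K. Chan, N. C. Leung and Q. Li, \emph{Kapranov's $L_\infty$ structures, Fedosov's star products, and one-loop exact BV quantizations on K\"ahler manifolds}, arXiv:2008.07057.
\bibitem{DS} C. Devchand and A. Spiro, \emph{On pseudo-hyperk\"ahler prepotentials}, arXiv:1502.07588.
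\bibitem{DH} J. Duistermaat and G. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982).
\bibitem{Fed} B. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994).
\bibitem{Feix} B. Feix, \emph{Hyperk\"ahler metrics on cotangent bundles}, J. Reine Angew. Math. 532 (2001).
\bibitem{GIO} A. Galperin, E. Ivanov and O. Ogievetsky, \emph{Harmonic space and quaternionic manifolds}, arXiv:hep-th/9212155.
\bibitem{Has} K. Hasegawa, \emph{Quaternionic complex manifolds and fixed-point sets of $S^1$-actions}, arXiv:2603.02755.
\bibitem{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).
\bibitem{HLW} Z. Hu, K. Liu and X. Wan, \emph{Transverse rational curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410.
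\bibitem{Kal} D. Kaledin, \emph{Hyperk\"ahler structures on total spaces of holomorphic cotangent bundles}, arXiv:alg-geom/9710026.
\bibitem{Kap} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999).
\bibitem{LeB} C. LeBrun, \emph{Quaternionic-K\"ahler manifolds and conformal geometry}, Math. Ann. 284 (1989).
\bibitem{May} M. Mayrand, \emph{Hyperk\"ahler metrics near Lagrangian submanifolds and symplectic groupoids}, arXiv:2011.09282.
\bibitem{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint (2026), github.com/openai/math.
\bibitem{Pen} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation 7 (1976).
\bibitem{Sal} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982).
\bibitem{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976).
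\bibitem{Sw} A. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. 289 (1991).
\bibitem{Ward} R. Ward, \emph{Self-dual space-times with cosmological constant}, Comm. Math. Phys. 78 (1980).
\end{thebibliography}

\end{document}
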